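\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\val}{\operatorname{val}}
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}
\begin{center}\Large\bf SPARSE UNARY PREDICATES AND WAITING TIMES\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}
Toss a coin $n$ times independently, with probability $p$ of heads and
$q=1-p$ of tails, and let $U(i)$ mean that toss $i$ is a head. This is the
random unary predicate $U_{n,p}$ on $\{1,\ldots,n\}$. We identify it with a
word of $n$ letters, writing $1$ for heads and $0$ for tails.

Two first order languages describe such words. Both have equality and $U$.
The {\em linear} language also has the order $<$. The {\em circular} language
has in its place the relation
\[ C(x,y,z):\quad (x<y<z)\vee(y<z<x)\vee(z<x<y). \]
For instance, the linear sentence
\[ \exists_x\,[U(x)\wedge\neg\exists_y\,x<y] \]
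says that the last letter is $1$, and has probability $p$. The circular formula
\[ x\neq y\wedge\neg\exists_z\,C(x,z,y) \]
says that $y$ follows $x$ when the word is bent into a cycle. Since $C$ is
defined from $<$ and is preserved by rotations, every circular sentence may be
read as a linear sentence, and for any words $w,w'$ it holds in $ww'$ exactly
when it holds in $w'w$.

Now let $p=p(n)$. We write $f\ll g$ for $f/g\to0$, and ``almost surely'' means
with probability tending to one. The {\em circular Zero-One Law} is the
assertion that $\Pr[U_{n,p(n)}\models S]$ tends to $0$ or to $1$ for each
circular sentence $S$. For constant $p$ it goes back to Ehrenfeucht. Shelah and
Spencer \cite{SS} determined all $p(n)$ for which it holds. Our purpose is to
give a short proof of their theorem.

\medskip\noindent{\bf Theorem 1.} A function $p=p(n)\in[0,1]$ satisfies the
circular Zero-One Law if and only if it lies in one of the following ranges:
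\begin{enumerate}
\item[(i)] $p\ll n^{-1}$;
\item[(ii)] $n^{-1/k}\ll p\ll n^{-1/(k+1)}$ for some positive integer $k$;
\item[(iii)] $n^{-\epsilon}\ll p$ and $n^{-\epsilon}\ll q$ for every $\epsilon>0$;
\item[(iv)] $n^{-1/k}\ll q\ll n^{-1/(k+1)}$ for some positive integer $k$;
\item[(v)] $q\ll n^{-1}$.
\end{enumerate}

We dispose of necessity first. Suppose that for some $k\geq1$ the sequence
$np^k$ tends neither to $0$ nor to $\infty$. Choose a positive integer $r$ and
a real $\delta>0$ so that $np^k\leq r/2$ infinitely often and
$np^k\geq\delta$ infinitely often. Let $S$ say that at least $r$ positions of
the cycle begin a block of $k$ ones. Along the first set of $n$, Markov's
inequality eventually gives $\Pr[S]\leq1/2$. Along the second, for $n\geq kr$,
take $r$ groups of $\lfloor n/(kr)\rfloor\geq n/(2kr)$ blocks of length $k$,
all disjoint. If each group has a block of ones then $S$ holds, so
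\[ \Pr[S]\geq\bigl(1-\exp(-\delta/(2kr))\bigr)^r. \]
Hence $\Pr[S]$ tends neither to $1$ nor to $0$. The law therefore forces every
$np^k$, and by symmetry every $nq^k$, to tend to $0$ or $\infty$. If some
$np^k\to0$, the least such $k$ puts us in (i) or (ii). If some $nq^k\to0$ we
are likewise in (v) or (iv). Otherwise we are in (iii).

\medskip{\em Remark.} The difficulty lies in sufficiency for (ii) and (iv).
Shelah and Spencer parse the word into a $k$-level hierarchy of intervals.
They find the distribution of the types and the order of the lengths at each
level, glue the two ends of the word together, and finish with a universal
sequence and a game on cycles. The closest other work is that of Lynch
\cite{L}, who obtains convergence laws for random words from the asymptotics
of Markov chains with variable transition probabilities. Spencer and St.~John
later studied the almost sure theories \cite{SJ1} and the speed at which the
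laws take hold \cite{SJ2}.

We keep from \cite{SS} the monoid of Ehrenfeucht values and the random walk on
it. The hierarchy and the Markov chain asymptotics are replaced by the
observation that a mean waiting time is a rational function of $p$, so that
its poles have integer order. The gluing and the game on cycles are replaced
by a factorization $x=uv$, $y=vu$ of any two values that the word is likely to
take. Ranges (ii), (iii) and (iv) are treated at once, with no induction
on $k$.

The ingredients are classical, and only their use for this theorem is offered
as new. Expansions of mean passage times in a parameter are standard for
perturbed Markov chains \cite{AFH}. The cancellation rule (\ref{cancel}) below
belongs to Sch\"utzenberger's theory of aperiodic monoids \cite{Sch}. Our last
step is a form of the fact that idempotents generating the same ideal of a
finite monoid are conjugate; see \cite{P}. For uniformly random words,
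Sin'ya \cite{Si} also derives zero-one laws by combining a monoid with the
almost sure appearance of a block. Everything we use is proved below.

\medskip
In ranges (i) and (v) the word is almost surely $0^n$ or $1^n$ respectively,
and the truth of a given sentence in such a word is eventually independent of
$n$ (see \S3.1). Section 2 handles the other three ranges. Two standard facts
that it needs are proved in Section 3. In Section 4 the same method gives the
convergence law of \cite{SS} for the linear language.

\section{The Three Middle Ranges.}
Let $p=p(n)$ lie in (ii), (iii) or (iv). Then $0<p<1$ for large $n$, and
\begin{equation}\label{gap}
np^iq^j\to0\quad\mbox{or}\quad np^iq^j\to\infty
\qquad\mbox{for all integers }i,j\geq0.
\end{equation}
Indeed, the limit is $\infty$ when $i\leq k$ in (ii), always in (iii), and when
$j\leq k$ in (iv). In the remaining cases it is $0$.

Fix a linear sentence $S$. By \S3.1 there are a finite monoid $M$, with
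identity $e$, and a map $\val$ from the set of words onto $M$ such that
\begin{itemize}
\item $\val(ww')=\val(w)\val(w')$, and the empty word has value $e$;
\item the truth of $S$ in $w$ depends only on the {\em value} $\val(w)$;
\item for some $s$ we have $x^{s+1}=x^s$ for all $x\in M$.
\end{itemize}
For $x,z\in M$ say that $x$ {\em contains} $z$ if $x=azb$ for some
$a,b\in M$. This relation is transitive.

Let the coin be tossed forever, and let $X_m$ be the value of the first $m$
letters. In limit statements the coin has bias $p(n)$, whatever $m$ may be.
Thus $X_n$ is the value of $U_{n,p(n)}$, and $X_{2n}$ is the product of two
independent copies of $X_n$.

\medskip\noindent{\bf Lemma 1.} Let $z\in M$. The probability that
$X_{\lfloor\lambda n\rfloor}$ contains $z$ either tends to $1$ for every fixed
$\lambda>0$ or tends to $0$ for every fixed $\lambda>0$.

\medskip\noindent We call $z$ {\em common} in the first case and {\em rare} in
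the second.

\medskip\noindent{\em Proof.} If $e$ contains $z$ then so does every element,
and we are done. Otherwise let $T\geq1$ be the least $m$ for which $X_m$
contains $z$. Then $X_m$ contains $z$ exactly when $T\leq m$. The mean
$h(p)=E[T]$ is obtained by inverting a matrix whose entries are polynomials in
$p$, and is a rational function of $p$, finite on $(0,1)$ (see \S3.2). As
$h\geq1$ there, it has no zero in $[0,1]$. Let $i,j\geq0$ be the orders of its
poles at $0$ and $1$. Then $p^iq^jh(p)$ extends to a positive continuous
function on $[0,1]$, and so lies between two positive constants. By
(\ref{gap}), $n/h(p(n))$ tends to $\infty$ or to $0$. It is therefore enough
to show that, for all $m\geq1$,
\[ 1-\frac{h}{m}\ \leq\ \Pr[T\leq m]\ \leq\ \frac{m}{h}. \]
The left inequality is Markov's. For the right, put $\theta=\Pr[T\leq m]$,
which we may assume positive, and cut the tosses into successive blocks of
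length $m$. Each block independently has a value containing $z$ with
probability $\theta$. The first such block ends at expected time $m/\theta$,
and $T$ is no later than its end. Hence $h\leq m/\theta$. \done

Call $x\in M$ {\em likely} if $\Pr[X_n=x]$ does not tend to $0$. Since $M$ is
finite, $X_n$ is almost surely likely.

\medskip\noindent{\bf Lemma 2.} If $x$ is likely, then $x$ contains every
common element, and $x$ and $x^2$ are common.

\medskip\noindent{\em Proof.} If $x$ failed to contain a common $z$, then
$\Pr[X_n=x]$ would tend to $0$. Neither $\Pr[X_n=x]$ nor
$\Pr[X_{2n}=x^2]\geq\Pr[X_n=x]^2$ tends to $0$, so neither $x$ nor $x^2$ is
rare. \done

\noindent{\bf Lemma 3.} Let $y,z\in M$. If $y$ contains $yzy$, then $y=yzy$.

\medskip\noindent{\em Proof.} We have the cancellation rule
\begin{equation}\label{cancel}
y=cyd\quad\Longrightarrow\quad cy=y=yd,
\end{equation}
because iteration gives $y=c^syd^s$, which is unchanged by one more $c$ on the
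left or one more $d$ on the right. Now let $y=ayzyb$. Reading this as
$a\cdot y\cdot(zyb)$ gives $ay=y$, and reading it as $(ayz)\cdot y\cdot b$
gives $yb=y$. So $y=(ay)z(yb)=yzy$. \done

\noindent{\em Proof of Theorem 1, concluded.} Let $S$ be circular, and let $x$
and $y$ be likely. By Lemma 2 each contains the square of the other. Write
$x=ayyb$, and set $u=ay$ and $v=yb$. Now $y$ contains $x^2=u(vu)v$, and hence
contains $vu=y(ba)y$. Lemma 3 gives $y=vu$. Thus
\[ x=uv\qquad\mbox{and}\qquad y=vu. \]
Take words $w,w'$ with values $u,v$. The words $ww'$ and $w'w$ have values $x$
and $y$, and they agree on $S$ because $S$ is circular. So all likely values
give $S$ the same truth value. As $X_n$ is almost surely likely,
$\Pr[U_{n,p(n)}\models S]$ tends to $0$ or to $1$. \done

{\em Remark.} For a large enough quantifier depth in \S3.1, the value of $11$
has mean waiting time $p^{-2}+p^{-1}$. The value of $10^s1$ has mean waiting
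time of order only $p^{-1}$ as $p\to0$, since any longer run of zeroes serves
equally well. So the exponent is not simply a count of ones. The proof never
has to find it, and uses only that it is an integer.

\section{Background.}
\subsection{Ehrenfeucht Values.}
We construct $M$ in the usual way, stating the Ehrenfeucht game as a
recursion. Let $w\equiv_0w'$ hold for all words, including the empty word. Let
$w\equiv_{t+1}w'$ mean that for each factorization $w=u\sigma v$, with
$\sigma$ a letter, there is a factorization $w'=u'\sigma v'$ with
$u\equiv_tu'$ and $v\equiv_tv'$, and likewise with $w$ and $w'$ exchanged. In
other words, $w$ and $w'$ yield the same set of triples (class of $u$,
$\sigma$, class of $v$). By induction, each $\equiv_t$ is an equivalence
relation with finitely many classes, and $\equiv_{t+1}$ refines $\equiv_t$.

\medskip{\em Products.} If $w_1\equiv_tw_1'$ and $w_2\equiv_tw_2'$, then
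$w_1w_2\equiv_tw_1'w_2'$. This is trivial for $t=0$. In the step to $t+1$, a
chosen letter of $w_1w_2$ lies, say, in $w_1=u\sigma v$. Take the matching
factorization $w_1'=u'\sigma v'$. Then $u\equiv_tu'$, and
$vw_2\equiv_tv'w_2'$ by induction. The other cases are symmetric.

\medskip{\em Powers.} With $s=2^t-1$ we have $w^s\equiv_tw^{s+1}$. This too is
trivial for $t=0$. Assume it for $t$, so that all $w^j$ with $j\geq s$ are
$\equiv_t$-equivalent, and compare $w^{2s+1}$ with $w^{2s+2}$. A letter of the
first has at least $s$ whole copies of $w$ on one side, and we match it by
inserting a copy there. A letter of the second has at least $s+1$ whole copies
on one side, and we match it by deleting one. Hence
$w^{2s+1}\equiv_{t+1}w^{2s+2}$.

\medskip{\em Sentences.} Suppose that
\[ w=u_0\sigma_1u_1\cdots\sigma_ru_r,\qquad
   w'=u_0'\sigma_1u_1'\cdots\sigma_ru_r', \]
with $u_i\equiv_tu_i'$ for all $i$. Then a linear formula of quantifier depth
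at most $t$ has the same truth value in $w$ and $w'$ when its free variables
are assigned to corresponding displayed letters. We use induction on the
formula. Atomic formulas and Boolean connectives are immediate. A witness for
$\exists_x\phi$ in one word is either a displayed letter, which we match with
its counterpart, or lies in a gap, where the definition of $\equiv_t$ supplies
a match. Once the witness and its match are displayed, corresponding gaps are
$\equiv_{t-1}$-equivalent, and the induction hypothesis applies to $\phi$.
Taking $r=0$, we see that $\equiv_t$-equivalent words agree on all sentences
of depth at most $t$.

\medskip
Now let $t$ be the depth of $S$, let $M$ be the set of $\equiv_t$-classes
under concatenation, and let $\val(w)$ be the class of $w$. This has the three
properties listed in \S2.

\subsection{The Waiting Time.}
Fix $0<p<1$ and $z\in M$, and let $T$ be the least $m\geq0$ for which $X_m$
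contains $z$. We show that $E[T]$ and the probabilities $\Pr[X_T=x]$ are
rational functions of $p$, with rational coefficients and no pole in $(0,1)$.
(The probabilities are needed only in \S4.)

Let $N$ be the set of elements that do not contain $z$. We may assume
$e\in N$, as otherwise $T=0$. Let $Q$ be the $N\times N$ matrix with
$Q_{xy}=\Pr[xX_1=y]$. Each entry is $0$, $p$, $1-p$ or $1$. A product that has
left $N$ cannot return, so $(Q^m)_{xy}=\Pr[xX_m=y]$. Take a word of value $z$,
say of length $\ell$ and probability $\pi>0$. If it appears among the first
$m$ tosses then $xX_m\notin N$. Hence the entries of $Q^m$ are at most
$(1-\pi)^{\lfloor m/\ell\rfloor}$, and the series
\[ G=\sum_{m\geq0}Q^m=(I-Q)^{-1} \]
converges. By Cramer's rule the entries of $G$ are rational functions of the
kind required. So are
\[ E[T]=\sum_{m\geq0}\Pr[X_m\in N]=\sum_{y\in N}G_{ey} \]
and, for $x\notin N$,
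\[ \Pr[X_T=x]=\sum_{y\in N}G_{ey}\Pr[yX_1=x]. \]

\section{The Linear Language.}
A linear sentence can see the ends of the word, and so may distinguish between
likely values. Shelah and Spencer \cite[Theorem 2]{SS} proved that in range
(ii) its probability still converges, to a limit depending only on the
sentence and on $k$. We obtain this in the following form.

\medskip\noindent{\bf Theorem 2.} Fix a linear sentence $S$ and one of the
ranges (ii), (iii), (iv), with $k$ fixed in (ii) and (iv). There is a rational
function $f$, with rational coefficients and no pole in $[0,1]$, such that
every $p(n)$ in that range satisfies
\[ \Pr[U_{n,p(n)}\models S]=f(p(n))+o(1). \]
In particular, in range (ii) the probability tends to the rational number
$f(0)$.

\medskip
Take $M$ as in \S2. By the proof of Lemma 1, an element is common exactly when
$np^iq^j\to\infty$ for its two exponents $i,j$. So the set of common elements
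depends on the range alone. By Lemma 2 some common element contains all the
others. Fix such an element $z$ for the whole range.

\medskip\noindent{\em Claim.} If $a$ and $b$ both contain $z$, then the set
$aMb$ has at most one common element.

\medskip
We deduce the theorem first. Let $m=\lfloor n/2\rfloor$. Within the first $m$
letters of $U_{n,p}$, take the shortest prefix whose value contains $z$, and
call that value $A$. Within the last $m$ letters, take the shortest such
suffix, and call its value $B$. As $z$ is common, both exist almost surely.
They depend on disjoint sets of tosses. By \S3.2, and by its mirror image with
multiplication on the left,
\[ \Pr[A=a,\ B=b]=\alpha_a(p)\beta_b(p)+o(1), \]
where $\alpha_a(p)=\Pr[X_T=a]$ and its counterpart $\beta_b(p)$ are rational
functions. Almost surely $X_n$ lies in $AMB$ and is likely, hence common. By
the Claim it is then determined by $A$ and $B$. So we may take
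\[ f=\sum\alpha_a\beta_b, \]
summed over those pairs $a,b$, both containing $z$, for which $aMb$ has a
common element and that element makes $S$ true. Since $0\leq f\leq1$ on
$(0,1)$, it has no pole in $[0,1]$.

It remains to prove the Claim. Let $x=aub$ and $y=avb$ be common. Both $a$ and
$b$ contain $z$, and therefore contain $x$ and $y$. Write
\[ a=cyd=c\cdot a\cdot(vbd),\qquad b=c'yd'=(c'av)\cdot b\cdot d'. \]
By (\ref{cancel}), $ca=a$ and $bd'=b$. Hence $cy=y=yd'$, so that $a=yd$ and
$b=c'y$. This gives $x=y(duc')y$. But $y$ contains $a$, which contains $x$, so
Lemma 3 yields $y=x$. \done

\begin{thebibliography}{9}
\bibitem{AFH} K. E. Avrachenkov, J. Filar and M. Haviv, Singular perturbations
of Markov chains and decision processes, in {\em Handbook of Markov Decision
Processes}, Kluwer, 2002.
\bibitem{L} J. F. Lynch, Convergence laws for random words, {\em Australasian
J. Combin.} 7 (1993), 145--156.
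\bibitem{P} J.-\'E. Pin, {\em Mathematical Foundations of Automata Theory},
lecture notes.
\bibitem{Sch} M. P. Sch\"utzenberger, On finite monoids having only trivial
subgroups, {\em Information and Control} 8 (1965), 190--194.
\bibitem{SS} S. Shelah and J. Spencer, Random sparse unary predicates,
{\em Random Structures \& Algorithms} 5 (1994); arXiv:math/9401214.
\bibitem{Si} R. Sin'ya, An automata theoretic approach to the zero-one law for
regular languages: algorithmic and logical aspects, arXiv:1509.07209 (2015).
\bibitem{SJ1} J. Spencer and K. St.~John, Random unary predicates: almost sure
theories and countable models, {\em Random Structures \& Algorithms} 13 (1998).
\bibitem{SJ2} J. Spencer and K. St.~John, The tenacity of zero-one laws,
{\em Electron. J. Combin.} 8(2) (2001), R17.
\end{thebibliography}
\end{document}
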